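\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{tw}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Nonexistence of smooth ground states in the Parker problem with plasma pressure
\footnotetext{\textbf{Keywords.} Parker problem; line-tied magnetic field; magnetic relaxation; steady transport equation; ballooning instability}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an ideal plasma, either incompressible or with an arbitrarily small positive gas pressure, whose magnetic field is tied to two parallel plates. We show that for a $C^1$-open and dense set of smooth planar displacements of the footpoints there is no smooth state of least energy. If conducting side walls are added, there is not even a local minimizer. The topology is sharp: displacements which are small in $C^{1,\alpha}$, $\alpha>0$, have a smooth ground state.
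\end{abstract}

\section{Introduction}

We study a perfectly conducting plasma in the layer $\Omega=\T^2\times(0,l)$, $\T=\R/\mathbb Z$, with coordinates $(x,y,z)$. Its equilibria solve
\begin{equation}\label{mhs}
\curl B\times B=\nabla p,\qquad \dv B=0\qquad\mbox{in }\Omega,
\end{equation}
where $B$ is the magnetic field and $p$ is the pressure. What is prescribed is the way the field lines connect the plates. A \emph{footpoint map} is a smooth diffeomorphism $\Phi$ of $\R^2$ with $\Phi-\id$ periodic. A \emph{deformation} is a smooth diffeomorphism $X$ of $\R^2\times[0,l]$ with $X-\id$ periodic and
\begin{equation}\label{bc}
X(a,b,0)=(a,b,0),\qquad X(a,b,l)=(\Phi(a,b),l).
\end{equation}
It carries the uniform field and the uniform density to the \emph{state} $(B,\rho)$ given by
$$
B\circ X=J^{-1}\partial_sX,\qquad \rho\circ X=J^{-1},\qquad J=\det\nabla X(a,b,s).
$$
The energy is
\begin{equation}\label{energy}
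E(B,\rho)=\int_\Omega\Big(\frac12|B|^2+e(\rho)\Big).
\end{equation}
We treat two models at once:
\begin{itemize}
\item[(I)] the incompressible plasma, where $J\equiv1$ and $e=0$;
\item[(G)] the gas, where $J$ is free, $p=\beta\rho^\gamma$ and $e=\beta\rho^\gamma/(\gamma-1)$, with any $\beta>0$, $\gamma>1$.
\end{itemize}
Let $\mathcal A(\Phi)$ be the set of states and $m(\Phi)$ the infimum of $E$ over it. A state attaining $m(\Phi)$ is a \emph{ground state}. By definition it is smooth, and it solves \eqref{mhs}.

\medskip
{\bf Known results}

Parker \cite{Pa1,Pa2} conjectured that after a typical smooth motion of the footpoints the plasma has no smooth equilibrium to relax to, so that current sheets have to form. This underlies his theory of coronal heating. We use the variational formulation of relaxation due to Arnold \cite{Ar} and Moffatt \cite{Mo}, in which the relaxed state minimizes \eqref{energy}. The conjecture was contested in \cite{vB,ZL} and supported by an instability scenario in \cite{NB}, and computations have not decided it \cite{ZHQB}. See \cite{PH,Lo} for reviews and \cite{HFHA} for a recent statement of it as an open problem.

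The rigorous results between two plates are existence theorems. Alber \cite{Al} and Kaiser, Neudert and von Wahl \cite{KNW} prescribe the current at the entrance. Buffoni and Wahl\'en \cite{BW} prescribe the footpoint map and the pressure of each line, with data small in $H^{13}$. On the negative side, Enciso and Peralta-Salas \cite{EP} found locally generic fields in a solid torus which are not equivalent to any smooth equilibrium. Their obstruction comes from closed field lines, which do not exist here. We know of no earlier proof that a smooth footpoint map can fail to have a smooth ground state.

\medskip
{\bf Special solution.}
Let $\mathcal P$ be the set of smooth $\varphi:\R\to\R$ with $\varphi'>0$ and $\varphi-\id$ periodic, endowed with the $C^1$ distance. We identify $\varphi$ with the \emph{planar} footpoint map $(a,b)\mapsto(\varphi(a),b)$. Take a smooth function $Y(a,z)$ with $Y-a$ periodic and
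\begin{equation}\label{lam}
Y_a>0,\qquad Y(a,0)=a,\qquad Y(a,l)=\varphi(a),\qquad R(a):=l\Big(\int_0^lY_a\,dz\Big)^{-1}.
\end{equation}
In (I) we also require $R\equiv1$. Setting $s=R(a)\int_0^zY_a$ and $X(a,b,s)=(Y(a,z),b,z)$ we get a deformation. Its state, which we call \emph{laminar}, is
$$
B=(-\psi_z,0,\psi_x),\qquad \rho=R(\psi),\qquad\mbox{where }\psi(Y(a,z),z)=a.
$$
The admissible $Y$ form a convex set. It contains $a+\chi(z)(\varphi(a)-a)$ if $\chi(0)=0$, $\chi(l)=1$, $\int\chi=0$ and $-\epsilon\le\chi\le1$ with $\epsilon$ small. A \emph{laminar equilibrium} is a laminar state with
\begin{equation}\label{gs}
\Delta\psi=f(\psi),\qquad f=-p',
\end{equation}
where $p$ is a smooth periodic function of $a$, equal to $\beta R^\gamma$ in (G). For $\varphi=\id$ the uniform field is an example. Our main result reads as follows.

\begin{tw}\label{T1}
In both models the set of $\varphi\in\mathcal P$ which have a ground state is nowhere dense in $\mathcal P$. It lies in the boundary of an open set $\mathcal G\subset\mathcal P$ with the following property. Let $\varphi\in\mathcal G$, and let footpoint maps $\Phi_n$, planar or not, converge to $\varphi$ in $C^1$. If $(B_n,\rho_n)\in\mathcal A(\Phi_n)$ and $E(B_n,\rho_n)-m(\Phi_n)\to0$, then no subsequence of $B_n$ converges in $L_1$, and
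\begin{equation}\label{current}
\int_\Omega|\curl B_n|\to\infty.
\end{equation}
\end{tw}

In particular $\mathcal G$ contains maps arbitrarily $C^1$-close to the identity. For $\varphi\in\mathcal G$ a minimizing sequence cannot converge strongly even to a field with tangential discontinuities.

With side walls we also exclude metastable states. Let $\Omega_w=\T\times(0,1)\times(0,l)$. Consider smooth time dependent velocity fields on $\overline\Omega_w$ which vanish on the plates, are tangent to the walls $y=0,1$ and, in (I), are solenoidal. Let $\mathcal O(\varphi)$ be the set of states into which their flows carry a laminar state. By the convexity noted above it does not matter which laminar state we take. We give $\mathcal O(\varphi)$ the norm of $L_2\times L_\gamma$, the second factor being irrelevant in (I).

\begin{tw}\label{T2}
In both models the set of $\varphi\in\mathcal P$ for which $E$ has a local minimizer on $\mathcal O(\varphi)$ is nowhere dense in $\mathcal P$. If $\varphi\in\mathcal G$, then $E$ has no local minimizer even on the closure of $\mathcal O(\varphi)$.
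\end{tw}

The last theorem shows that $C^1$ cannot be replaced by any stronger H\"older norm.

\begin{tw}\label{T3}
Let $0<\alpha<1$. In both models every footpoint map $\Phi$, planar or not, with $\|\Phi-\id\|_{C^{1,\alpha}}$ small enough has a ground state $(B,\rho)$, and
\begin{equation}\label{gap}
E(\tilde B,\tilde\rho)-E(B,\rho)\ge\tfrac14\|\tilde B-B\|_{L_2}^2\qquad\mbox{for all }(\tilde B,\tilde\rho)\in\mathcal A(\Phi).
\end{equation}
\end{tw}

Let us state the limits of these results. The genericity in Theorems \ref{T1} and \ref{T2} is within planar maps, and such maps do not preserve area. Smooth equilibria which are not minimizers are not excluded. The force-free case $\beta=0$ is not covered. There a planar map has a potential field as its ground state, so the pressure is essential.

\medskip
{\bf Notation.} We write $L_p$, $W^k_p$ and $C^{k,\alpha}$ for the usual spaces, $S=\T\times(0,l)$ and $d=l-z$. The positive constants $c$ and $C$ may change from line to line.

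\section{Preliminaries}
\subsection{Auxiliary results}

We use the Schauder and $L_p$ estimates of \cite{ADN} and the following consequence of Young's inequality for Stieltjes integrals \cite{Yo}.

\begin{lem}\label{young}
Let $\lambda$ be a smooth one-form near a compact convex set. For smooth curves $\sigma,\tilde\sigma$ in this set, defined on $[0,1]$, we have $|\int_\sigma\lambda-\int_{\tilde\sigma}\lambda|\le C\|\sigma-\tilde\sigma\|_{C^{5/8}}$. The constant depends on the curves only through a bound for their $C^{5/8}$ norms.
\end{lem}

\begin{lem}\label{ext}
Let $\kappa$ be a footpoint map with $\epsilon=\|\kappa-\id\|_{C^1}$ small. There is a volume preserving deformation $K$ with footpoint map $\kappa$ and $\|K-\id\|_{C^1}\le C\epsilon$. It is planar if $\kappa$ is.
\end{lem}
\begin{proof}
The path $\id+t(\kappa-\id)$ has Eulerian velocity $v_t$ with $\|v_t\|_{C^1}\le C\epsilon$. For $q\in\R^2$ put
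$$
A_t(q,z)=-d\,\chi(d)\int v_t(q+dr)\,\omega(r)\,dr,
$$
where $\omega$ is a mollifier, $\chi=1$ near $0$ and $\chi=0$ for $d\ge l/2$. After an integration by parts in $r$, the first derivatives of $A_t$ are averages of $v_t$ against fixed kernels. Hence $\|A_t\|_{C^2}\le C\epsilon$. The solenoidal field $(\partial_zA_t,-\dv_qA_t)$ equals $(v_t,0)$ at $z=l$ and vanishes near $z=0$. Let $K$ be its flow at time one.
\end{proof}

Composition with $K$ maps $\mathcal A(\Phi)$ onto $\mathcal A(\kappa\circ\Phi)$ and changes energies by a factor $1+O(\epsilon)$. So $m$ is continuous for the $C^1$ distance.

\subsection{Remarks on the planar solutions}

Let $\mathcal W(\varphi)$ consist of the pairs $(\psi,\rho)$ on $S$ such that $\psi-x\in W^1_2$, $\psi(x,0)=x$, $\psi(x,l)=\varphi^{-1}(x)$, $0\le\rho\in L_\gamma$ (with $\rho\equiv1$ in (I)), and
\begin{equation}\label{distr}
\int_S\rho\,G(\psi)=l\int_0^1G\qquad\mbox{for all smooth periodic }G.
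\end{equation}
This class contains the laminar states. Let $m_2(\varphi)$ be the infimum of $\int_S(\frac12|\nabla\psi|^2+e(\rho))$ over it. Composing with $K^{-1}$ we see that $m_2$ is continuous on $\mathcal P$.

We can now define the set in Theorem \ref{T1}. We say that $\varphi\in\mathcal G$ if the flow of some solenoidal $w\in C_c^\infty(\Omega_w)$ carries some laminar state to a state with $E<m_2(\varphi)$. Transporting the laminar state and $w$ by $K$ shows that $\mathcal G$ is open. We denote by $\mathcal U$ the set of $\varphi$ which have a laminar equilibrium.

For a laminar state we put $\sigma(a,z)=\nabla\psi(Y(a,z),z)=(1,-Y_z)/Y_a$. Then \eqref{gs} becomes
\begin{equation}\label{sig}
\tfrac12\partial_a|\sigma|^2+\partial_z\sigma_2=f(a).
\end{equation}

\begin{lem}\label{min2}
A laminar equilibrium attains $m_2(\varphi)$, and every minimizer has the same $\psi$.
\end{lem}
\begin{proof}
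We use a field of extremals in the sense of Weierstrass. By \eqref{sig}, $c_0=\int_0^1\sigma_2\,da$ is constant. The function $\Sigma=\int_0^a(\sigma_2-c_0)$ is periodic, and $\Sigma_z+\frac12|\sigma|^2+p$ is a function $h(z)$. Let $(\tilde\psi,\tilde\rho)\in\mathcal W(\varphi)$. With $\sigma$ and $\Sigma$ evaluated at $(\tilde\psi,z)$ we have
$$
\tfrac12|\nabla\tilde\psi|^2=\tfrac12|\nabla\tilde\psi-\sigma|^2+\sigma_1\tilde\psi_x+\partial_z\big[\Sigma(\tilde\psi,z)+c_0(\tilde\psi-x)\big]-h(z)+p(\tilde\psi).
$$
The integrals of the second, third and fourth terms do not depend on $\tilde\psi$. In (I) the same holds for the last term by \eqref{distr}. In (G), convexity gives $e(\tilde\rho)+p(\tilde\psi)\ge e'(R(\tilde\psi))\tilde\rho$, with equality if $\tilde\rho=R(\tilde\psi)$. The integral of the right-hand side is fixed by \eqref{distr}.

So the equilibrium is a minimizer. Any minimizer satisfies $\tilde\psi_z=\sigma_2(\tilde\psi,z)$ and $\tilde\psi(x,0)=x$, whence $\tilde\psi=\psi$.
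\end{proof}

\begin{lem}\label{crit}
If $\mathcal A(\varphi)$ or $\mathcal O(\varphi)$ contains a critical point of $E$ with $B_2=0$, then $\varphi\in\mathcal U$.
\end{lem}
\begin{proof}
Compactly supported variations give \eqref{mhs} with a single-valued $p$, equal to $\beta\rho^\gamma$ in (G). Since $B_2=0$ we have $X_2=b$. Fix $b\in(0,1)$ and regard $X$ as a diffeomorphism of the strip. Let $\psi(x,z)$ be the label $a$. Then $(B_1,B_3)=(-\psi_z,\psi_x)$ and $-\Delta\psi\,\nabla\psi=\nabla p$. The level sets of $\psi$ are connected, so \eqref{gs} holds.

It remains to show that $\psi_x>0$. The vector $t^{-1}(X(a+t,s)-X(a,s))$, $t\in[0,1]$, never vanishes. It equals $X_a$ for $t=0$, and it is a positive multiple of $(1,0)$ for $t=1$ and for $s=0,l$. So $X_a$ has a continuous argument which vanishes on both plates. As $\det(X_a,X_s)>0$, the vector $(B_1,B_3)$ has a continuous periodic argument $\theta$ with values in $(0,\pi)$ on both plates. From $\Delta B=f'(\psi)B$ we get $\dv(|B|^2\nabla\theta)=0$, an equation used in \cite{HN}. By the maximum principle $0<\theta<\pi$ in $S$.
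\end{proof}

\subsection{System in straightened coordinates}

Following the treatment of the steady transport equation by Piasecki and Pokorn\'y \cite{PP}, we regard $z$ as time and straighten the lines of the field. With $W(t_1,t_2)=(1+t_2^2)/(2t_1)$, equation \eqref{sig} reads
\begin{equation}\label{sys1}
\dv DW(\nabla Y)+f=0.
\end{equation}
The transported quantity $f$ is unknown. It is determined by
\begin{equation}\label{sys2}
\int_0^lY_{aa}\,dz+\int_0^1f\,da=0\quad\mbox{in (I)},\qquad \int_0^lY_{aa}\,dz-kf=0\quad\mbox{in (G)},
\end{equation}
where $k=l/(\beta\gamma R^{\gamma+1})$. In (I) we set $k=0$. The first condition is equivalent to $R\equiv1$ and $\int f=0$, and the second to $f=-(\beta R^\gamma)'$.

We now eliminate the derivatives across the lines. The identity $Y_{az}=Y_{za}$ gives $\partial_z\sigma_1=\sigma_1\partial_a\sigma_2-\sigma_2\partial_a\sigma_1$. Together with \eqref{sig} it yields $|\sigma|^2\partial_a\sigma_1=\sigma_1f-\partial_z(\sigma_1\sigma_2)$. Since $Y_{aa}=-\sigma_1^{-2}\partial_a\sigma_1$, \eqref{sys2} implies
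\begin{equation}\label{key}
f(a)\Big(k+\int_0^l\frac{dz}{\sigma_1|\sigma|^2}\Big)=\int_{\sigma(a,\cdot)}\lambda,\qquad
\lambda=\frac{d(\sigma_1\sigma_2)}{\sigma_1^2|\sigma|^2},\qquad
d\lambda=-\frac{4\,d\sigma_1\wedge d\sigma_2}{|\sigma|^4}.
\end{equation}

\begin{lem}\label{reg}
If laminar equilibria are bounded in $C^{1,3/4}$ and $\psi_x\ge c$, then $f$ is bounded in $C^{1/8}$. Every solution $(Y,f)\in C^{2,1/8}\times C^{1/8}$ of \eqref{lam}, \eqref{sys1}, \eqref{sys2} is smooth.
\end{lem}
\begin{proof}
In the first case $\|\sigma(a,\cdot)-\sigma(a',\cdot)\|_{C^{5/8}}\le C|a-a'|^{1/8}$, and we apply Lemma \ref{young} to \eqref{key}. For the second claim, the $a$-derivative of the right-hand side of \eqref{key} is $\int_0^ld\lambda(\sigma_a,\sigma_z)\,dz+[\lambda(\sigma_a)]_{z=0}^{z=l}$. So $\sigma\in C^{j,1/8}$, $j\ge1$, implies $f\in C^{j,1/8}$. Then \eqref{gs} gives $\sigma\in C^{j+1,1/8}$.
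\end{proof}

The plan of the proof is as follows. The form $\lambda$ is not closed. Thus $f(a)$ can be large if $\nabla\psi$ runs many times around a small circle along one field line. In Section 3 we continue a laminar equilibrium under perturbations which allow this. As in \cite{PP}, we bound the solutions in a strong norm and identify their limit through the energy. In Section 4 we produce such a winding and obtain a three-dimensional instability. Section 5 shows that a ground state would have to be planar, by the rescaling which Shnirelman \cite{Sh} used for shortest paths of volume preserving maps. Sections 6 and 7 contain the proofs of the theorems.

\section{Linearization and a priori bounds}
\subsection{The linearized system}

\begin{lem}\label{ift}
Let $\varphi\in\mathcal U$. Every $\tilde\varphi\in\mathcal P$ close enough to $\varphi$ in $C^{2,1/8}$ belongs to $\mathcal U$, and its equilibrium depends continuously on $\tilde\varphi$ in this norm.
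\end{lem}
\begin{proof}
We linearize \eqref{sys1}--\eqref{sys2} in the direction $(v,g)\in C^{2,1/8}(\overline S)\times C^{1/8}(\T)$, with $v=0$ on $\partial S$. The first component is $Lv+g$, where $L=\dv(D^2W(\nabla Y)\nabla\,\cdot\,)$ and $D^2W$ is positive definite. Let $c_1$ be the coefficient of $v_{aa}$ in $L$. We express $v_{aa}$ through $Lv$ and integrate the terms with $v_{az}$ and $v_{zz}$ by parts in $z$. Up to a compact operator, the second component becomes
$$
\int_0^l\frac{Lv+g}{c_1}\,dz-g\Big(k+\int_0^l\frac{dz}{c_1}\Big).
$$
Hence the linearization is a compact perturbation of an isomorphism onto $C^{1/8}(\overline S)\times C^{1/8}(\T)$.

For $(v,g)$ in its kernel we have $\int_SD^2W\nabla v\cdot\nabla v=\int_Sgv$. In (I) the right-hand side vanishes, because $\int g=0$ and $\int_0^lv\,dz$ is constant. In (G) we have $g=\partial_a(k^{-1}\int_0^lv_a\,dz)$, so it is nonpositive. Thus $v=0$ and $g=0$. The implicit function theorem and Lemma \ref{reg} finish the proof.
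\end{proof}

\subsection{$L_p$ estimates}

Fix $\varphi\in\mathcal U$ with equilibrium $\psi$. For a harmonic function $u\in C^\infty(\overline S)$ put
$$
N(u)=\|u\|_{C^1(\overline S)}+\|u(\cdot,0)\|_{C^2}+\int_0^l\|\nabla^2u(\cdot,z)\|_{L_8(\T)}\,dz.
$$
For small $N(u)$ define $\varphi_u\in\mathcal P$ by $\varphi_u^{-1}=\varphi^{-1}+u(\cdot,l)$.

\begin{lem}\label{pert}
If $N(u)$ is small enough, then $\varphi_u\in\mathcal U$, and its equilibrium $\psi_u$ satisfies
\begin{equation}\label{w28}
\|\psi_u-u-x\|_{W^2_8(S)}\le C.
\end{equation}
Moreover $\|\psi_u-\psi\|_{C^1}\to0$ as $N(u)\to0$.
\end{lem}
\begin{proof}
First suppose that $\psi_u$ exists and $\|\psi_u-\psi\|_{C^1}\le\delta\le\frac12\min\psi_x$. Write $\lambda=\Lambda(\sigma)\cdot d\sigma$ and use \eqref{key} for $\psi_u$. Replacing $\Lambda(\nabla\psi_u)$ by the fixed smooth function $\Lambda(\nabla\psi)$ produces an error of at most $C\delta\int|\nabla^2\psi_u|\,dz$, the integral being taken along the field line. The remaining term is bounded after an integration by parts. With $r=\psi_u-u-x$, Minkowski's inequality gives
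$$
\|f_u\|_{L_8}\le C+C\delta\big(N(u)+\|r\|_{W^2_8}\big).
$$
On the other hand $\Delta r=f_u(\psi_u)$, and the boundary values of $r$ are bounded in $C^2$. So $\|r\|_{W^2_8}\le C(1+\|f_u\|_{L_8})$. We fix $\delta$ so small that these two bounds imply \eqref{w28}.

Next take a sequence of such solutions with $N(u)\to0$. As $W^2_8\subset C^{1,3/4}$, a subsequence of $\psi_u$ converges in $C^1$, and the densities converge uniformly. The limit lies in $\mathcal W(\varphi)$. By Lemma \ref{min2} its energy is $\lim m_2(\varphi_u)=m_2(\varphi)$, and so the limit of $\psi_u$ is $\psi$. In particular, for small $N(u)$ the bound $\|\psi_u-\psi\|_{C^1}\le\delta$ improves to $\delta/2$.

Finally fix $u$ with small $N(u)$. Consider the set of $t\in[0,1]$ for which $\psi_{tu}$ exists and $\|\psi_{tu}-\psi\|_{C^1}\le\delta$. It contains $0$. It is open by Lemma \ref{ift} and the improved bound. It is closed, because \eqref{w28}, Lemma \ref{reg} and the Schauder estimate bound $\psi_{tu}$ in $C^{2,1/8}$ for this fixed $u$. Hence it contains $1$.
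\end{proof}

\section{Construction of unstable equilibria}
\subsection{A large pressure gradient on one line}

Fix $a_0$ and $\tau\in\{-1,1\}$. Let $x_0=\varphi(a_0)$, and for small $\varepsilon>0$ define
\begin{equation}\label{spiral}
u=\varepsilon\,\mathrm{Re}\,(\omega+\eta)^{1+i\tau},\qquad \omega=1-e^{-2\pi d-2\pi i(x-x_0)},\qquad \eta=\exp(-\varepsilon^{-3}).
\end{equation}
Here $\omega$ is a periodic holomorphic function of $x+iz$, and $\mathrm{Re}\,\omega\ge0$ in $\overline S$. So $u$ is smooth and harmonic, and $|\omega+\eta|\ge c(\varrho+\eta)$, where $\varrho$ is the distance to $(x_0,l)$. The function
$$
G:=u_x-iu_z=2\pi i\varepsilon(1+i\tau)(1-\omega)(\omega+\eta)^{i\tau}
$$
satisfies $c\varepsilon\le|G|\le C\varepsilon$ and $|\nabla G|\le C\varepsilon/(\varrho+\eta)$. Thus $\|\nabla^2u(\cdot,z)\|_{L_8}\le C\varepsilon d^{-7/8}$ and $N(u)\le C\varepsilon$. Lemma \ref{pert} provides equilibria $\psi_\varepsilon$ with functions $f_\varepsilon$ and footpoint maps $\varphi_\varepsilon\to\varphi$. Put $a_\varepsilon=\psi_\varepsilon(x_0,l)$. Then $a_\varepsilon\to a_0$.

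\begin{lem}\label{large}
We have $-\tau f_\varepsilon(a_\varepsilon)\to+\infty$ as $\varepsilon\to0$.
\end{lem}
\begin{proof}
All functions are restricted to the line $\psi_\varepsilon=a_\varepsilon$, which is a graph $x(z)$ of bounded slope. Write $\nabla\psi_\varepsilon=A+U$ with $U=\nabla u$, and let $A_0=A(l)$. By \eqref{w28}, $A$ is bounded in $C^{3/4}$.

Rescale the interval $2^{-j-1}l\le d\le2^{-j}l$ to unit length. There $U$ is bounded in $C^1$ and $\|A-A_0\|_{C^{3/4}}\le C2^{-3j/4}$. Applying Lemma \ref{young} and summing over $j$ we get
$$
\int_{A+U}\lambda=\int_{A_0+U}\lambda+O(1).
$$
By \eqref{key} and Taylor's formula, $\lambda$ at the point $A_0+U$ equals
$$
-2|A_0|^{-4}(U_1\,dU_2-U_2\,dU_1)+O(|U|^2)|dU|
$$
plus the differential of a quadratic polynomial with bounded coefficients. The error term contributes $O(\varepsilon^3\log\eta^{-1})=O(1)$. Further, $U_1\,dU_2-U_2\,dU_1=-|G|^2\,d\arg G$, and $\arg G=\tau\log|\omega+\eta|-2\pi x+\mathrm{const}$. Denoting by $\partial_d=-\partial_z$ the derivative along the line, we obtain
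\begin{equation}\label{I}
\int_{A+U}\lambda=-2\tau|A_0|^{-4}I+O(1),\qquad I=\int_0^l|G|^2\,\mathrm{Re}\,\frac{\partial_d\omega}{\omega+\eta}\,dz.
\end{equation}
The slope of the line is $x'=\mu+O(\varepsilon+d^{3/4})$, where $\mu=-A_{0,2}/A_{0,1}$ is bounded. With $\kappa=2\pi(1-i\mu)$ this gives
$$
\partial_d\omega=\kappa+O(\varepsilon+d^{3/4}),\qquad \omega=\kappa d+O(\varepsilon d+d^{7/4}).
$$
Therefore
$$
\mathrm{Re}\,\frac{\partial_d\omega}{\omega+\eta}\ge\frac{|\kappa|^2d+2\pi\eta}{|\kappa d+\eta|^2}-C\,\frac{\varepsilon+d^{3/4}}{d+\eta}\ge\frac{c-C(\varepsilon+d^{3/4})}{d+\eta}.
$$
It follows that $I\ge c\varepsilon^2\log\eta^{-1}-C=c/\varepsilon-C$. The factor multiplying $f$ in \eqref{key} stays between two positive constants, so \eqref{I} proves the claim.
\end{proof}

\subsection{The second variation}

The instability we use is the ballooning mode of the energy principle \cite{BFKK,Ho}. We derive the form of it that we need. A laminar equilibrium satisfies $B\cdot\nabla B=\nabla P$, where $P=p+\frac12|B|^2$. The flow of a solenoidal $w\in C_c^\infty(\Omega_w)$ is $\Psi_t=\id+tw+\frac12t^2w\cdot\nabla w+O(t^3)$. It preserves $\int e(\rho)$, and the new magnetic energy is $\frac12\int|(\nabla\Psi_t)B|^2$. Integrating by parts we find that the first variation vanishes and the second is
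$$
\int\big(|B\cdot\nabla w|^2+\nabla^2P\,w\cdot w\big).
$$
From now on we regard $B$ as a vector in the $(x,z)$ plane, and a dot stands for $B\cdot\nabla=d/dt$. For a compactly supported planar field $\xi$ along the line $\psi=a$ put
$$
Q_a(\xi)=\int\big(|\dot\xi|^2+\nabla^2P\,\xi\cdot\xi\big)\,dt.
$$

\begin{lem}\label{ball}
If $Q_a(\xi)<0$ for some $a$ and $\xi$, then $\varphi\in\mathcal G$.
\end{lem}
\begin{proof}
View $\xi$ as a function of $z$ and multiply it by a narrow cut-off function of $\psi-a$. Since $dx\,dz=da\,dt$, we get $\xi\in C_c^\infty(S)$ with $Q:=\int_S(|\dot\xi|^2+\nabla^2P\,\xi\cdot\xi)<0$. For $\chi\in C_c^\infty(0,1)$ the field $w=(\chi'(y)\xi_1,-\chi(y)\dv\xi,\chi'(y)\xi_2)$ is solenoidal. Its second variation is
$$
Q\,\|\chi'\|_{L_2}^2+\|\chi\|^2_{L_2}\,\|B\cdot\nabla\dv\xi\|^2_{L_2(S)},
$$
which is negative if $\chi$ oscillates fast enough. So the flow of $w$ lowers the energy below that of the equilibrium, which is $m_2(\varphi)$ by Lemma \ref{min2}.
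\end{proof}

\begin{lem}\label{form}
Let $r=|\nabla\psi|$, $\theta=\arg\nabla\psi$ and $\xi=gr^{-2}\nabla\psi+hB$. Then
\begin{equation}\label{Q}
Q_a(\xi)=\int\Big[\frac{\dot g^2}{r^2}+r^2\Big(\dot h+\frac{2g\dot\theta}{r^2}\Big)^2\Big]dt-2f(a)\int\frac{g^2}{r^2}\,d\theta.
\end{equation}
\end{lem}
\begin{proof}
Use the frame $E_1=\nabla\psi/r$, $E_2=B/r$, for which $\dot E_1=\dot\theta E_2$ and $\dot E_2=-\dot\theta E_1$. In this frame $\psi_{12}=\dot r/r$, $\psi_{22}=\dot\theta$ and $\psi_{11}=f-\dot\theta$. From $\nabla^2P\,B=\ddot B$ and $\Delta P=-2\det\nabla^2\psi$ we obtain
$$
P_{22}=\frac{\ddot r}r-\dot\theta^2,\qquad P_{12}=-\ddot\theta-\frac{2\dot r\dot\theta}{r},\qquad P_{11}=3\dot\theta^2-2f\dot\theta+r\,\frac{d^2}{dt^2}\frac1r.
$$
Insert $\xi=\xi_1E_1+\xi_2E_2$ with $\xi_1=g/r$ and $\xi_2=rh$, and integrate by parts. The terms quadratic in $\xi_2$ give $r^2\dot h^2$. The mixed terms give $4g\dot\theta\dot h$. The terms quadratic in $\xi_1$ give $r^{-2}[\dot g^2+(4\dot\theta^2-2f\dot\theta)g^2]$. Their sum is the integrand of \eqref{Q}.
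\end{proof}

\begin{lem}\label{dense}
$\mathcal U$ is contained in the closure of $\mathcal G$.
\end{lem}
\begin{proof}
By Lemma \ref{ift}, a translation is a limit of elements of $\mathcal U$ which are not translations. So let $\varphi\in\mathcal U$ not be a translation.

Then some field line is curved. Otherwise $Y=a+z\mu(a)$, and \eqref{sig} becomes
$$
f(a)=\frac{2\mu\mu'}{(1+z\mu')^2}-\frac{z(1+\mu^2)\mu''}{(1+z\mu')^3}.
$$
Where $\mu'\ne0$, this rational function of $z$ is constant and vanishes at infinity. Taking $z=0$ gives $\mu=0$ on the open set $\{\mu'\ne0\}$. So this set is empty and $\varphi$ is a translation.

Let $\psi=a_0$ be a curved line. Choose $g\in C_c^\infty(0,l)$, a function of $z$, such that $M=\int g^2r^{-2}\,d\theta\ne0$ along it. Apply \eqref{spiral} with $\tau=-\mathrm{sign}\,M$. By \eqref{w28}, the restrictions of $\nabla\psi_\varepsilon$ to the lines $\psi_\varepsilon=a_\varepsilon$ are bounded in $C^{3/4}$ on compact subsets of $(0,l)$. They converge uniformly to $\sigma(a_0,\cdot)$, hence locally in $C^{5/8}$. We apply Lemma \ref{young} to the curves $z\mapsto(\nabla\psi_\varepsilon,z)$ and find that on these lines
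$$
M_\varepsilon:=\int g^2r^{-2}\,d\theta\to M,\qquad c_\varepsilon:=2\int gr^{-2}\,d\theta=O(1).
$$
Fix $\chi\in C_c^\infty(0,l)$ with integral one, and define a compactly supported $h$ by $dh=-2gr^{-2}\,d\theta+c_\varepsilon\chi\,dz$. Then \eqref{Q} and Lemma \ref{large} give
$$
Q_{a_\varepsilon}(\xi)\le C-2f_\varepsilon(a_\varepsilon)M_\varepsilon\to-\infty.
$$
By Lemma \ref{ball}, $\varphi_\varepsilon\in\mathcal G$ for small $\varepsilon$.
\end{proof}

\section{Bounds on minimizing sequences}

\begin{lem}\label{scale}
Every $(B,\rho)\in\mathcal A(\varphi)$ satisfies $\frac12\|B_2\|_{L_2}^2\le E(B,\rho)-m(\varphi)$.
\end{lem}
\begin{proof}
If $X$ is a deformation with footpoint map $\varphi$, so is $(X_1,n^{-1}X_2,X_3)(a,nb,s)$ for $n\in\mathbb N$. Its energy is $E(B,\rho)-\frac12(1-n^{-2})\|B_2\|_{L_2}^2$. Let $n\to\infty$.
\end{proof}

\begin{lem}\label{limit}
Let $(B_n,\rho_n)$ belong to $\mathcal A(\varphi)$ or to $\mathcal O(\varphi)$. If $B_n\to B$ in $L_1$ and $B_2=0$, then $\liminf E(B_n,\rho_n)\ge m_2(\varphi)$.
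\end{lem}
\begin{proof}
We may assume that the energies converge to a finite limit. Let $X_n$ be the deformations, $s_n$ the third component of $X_n^{-1}$, and $\epsilon_n=(\|B_{n,2}\|_{L_1}+1/n)^{1/2}$. We have $\int hB_n=\int h(X_n)\,\partial_sX_n$ for every bounded $h$. Hence the labels $(a,b)$ with $\int_0^l|\partial_sX_{n,2}|\,ds>\epsilon_n$ have measure at most $\epsilon_n$. Let $\theta_n$ be the indicator function of the union of all the other field lines.

Along a subsequence $\theta_n\rightharpoonup\theta$ and $s_n\rightharpoonup s$ weakly-$*$ in $L_\infty$, and $\rho_n\rightharpoonup\rho$ in $L_\gamma$. Take smooth periodic test functions $\zeta(x,z)$ and $\chi(y)$. Integration along the field lines gives
\begin{align*}
\int\theta_nB_n\cdot\nabla(\zeta\chi)&=\int_{\T^2}\big(\zeta(\varphi(a),l)-\zeta(a,0)\big)\chi(b)+o(1),\\
\int\theta_nB_{n,1}\chi&=\int_{\T^2}(\varphi(a)-a)\chi(b)+o(1),\\
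\int\big(s_nB_n\cdot\nabla(\zeta\chi)+\rho_n\zeta\chi\big)&=l\int_{\T^2}\zeta(\varphi(a),l)\chi(b).
\end{align*}
We pass to the limit. Since $B_2=0$, the limit identities contain no $\chi'$, and so they hold in almost every plane $y=\mathrm{const}$.

In such a plane the first identity gives $\theta(B_1,B_3)=(-\psi_z,\psi_x)$, where $\psi-x\in W^1_2(S)$, $\psi(x,0)=x$ and $\psi(x,l)=\varphi^{-1}(x)+c_0$. The second gives $c_0=0$, because $\int_0^1(\varphi-\id)=-\int_0^1(\varphi^{-1}-\id)$. By approximation the third holds for $\zeta=G(\psi)\in W^1_2\cap L_\infty$. As $B\cdot\nabla\psi=0$, it becomes \eqref{distr}. Thus $(\psi,\rho)\in\mathcal W(\varphi)$ and $|\nabla\psi|\le|B|$. We integrate in $y$ and use the weak lower semicontinuity of $E$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

{\bf The periodic layer.}
Let $\varphi\in\mathcal G$, so that $m(\varphi)<m_2(\varphi)$. By Lemmas \ref{scale} and \ref{limit}, the fields of a minimizing sequence in $\mathcal A(\varphi)$ cannot converge in $L_1$. In particular there is no ground state.

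For general $\Phi_n\to\varphi$, Lemma \ref{ext} gives volume preserving maps $K_n\to\id$ in $C^1$ which carry $\mathcal A(\Phi_n)$ onto $\mathcal A(\varphi)$. They turn $(B_n,\rho_n)$ into a minimizing sequence and preserve convergence in $L_1$. Hence no subsequence of $B_n$ converges in $L_1$.

Suppose that \eqref{current} fails. Along a subsequence $\curl B_n$ is then bounded in $L_1$, and so precompact in $W^{-1}_q$ for $1<q<3/2$. From $\Delta B_n=-\curl\curl B_n$ and interior estimates, $B_n$ is locally precompact in $L_q$. Being bounded in $L_2$, it is precompact in $L_1(\Omega)$, a contradiction.

Now let $\varphi$ have a ground state. Then $B_2=0$ by Lemma \ref{scale}, and $\varphi\in\mathcal U$ by Lemma \ref{crit}. By Lemma \ref{dense}, $\varphi$ lies in the closure of $\mathcal G$, and we have just seen that $\varphi\notin\mathcal G$. The boundary of an open set is nowhere dense. Theorem \ref{T1} is proved.

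\medskip
{\bf Side walls.}
We show that a local minimizer is a global one, by a scaling argument in the spirit of \cite{KS,Ta}.

First, the states generated from a fixed laminar state by velocities vanishing near the walls are dense in $\mathcal O(\varphi)$. Let $w$ be an admissible velocity, and let $\chi$ be smooth with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty)$. In (G) we replace $w$ near $y=0$ by $\chi(y/\delta)w$. In (I) we put $V=\int_0^y(w_1,w_3)\,dy$ and replace $(w_1,w_3)$ and $w_2$ by
$$
\partial_y\big(\chi(y/\delta)V\big)\qquad\mbox{and}\qquad-\chi(y/\delta)\dv_{x,z}V.
$$
We do the same near $y=1$. The new velocity is admissible, and its second component is bounded by $C$ times the distance to the walls. So only trajectories staying within distance $C\delta$ of the walls are changed. In these layers the velocity, written in the variables $(x,y/\delta,z)$, is bounded in $C^1$ uniformly in $\delta$. The same then holds for its flow and the inverse flow. The laminar field has no $y$-component, so the new state is uniformly bounded. It differs from the old one on a set of measure $O(\delta)$, which proves the density.

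Let $(B,\rho)$ and $(\tilde B,\tilde\rho)$ lie in the closure of $\mathcal O(\varphi)$, and let $0<t<1$. Define
$$
(B^t,\rho^t)=\begin{cases}(B_1,(1-t)B_2,B_3,\rho)\big(x,\frac y{1-t},z\big),&y<1-t,\\[4pt]
(\tilde B_1,t\tilde B_2,\tilde B_3,\tilde\rho)\big(x,\frac{y-1+t}t,z\big),&y>1-t.\end{cases}
$$
If both states are generated by velocities vanishing near the walls, the same rescaling of the velocities generates $(B^t,\rho^t)$. By density, $(B^t,\rho^t)$ always lies in the closure. It tends to $(B,\rho)$ as $t\to0$, and
$$
E(B^t,\rho^t)\le(1-t)E(B,\rho)+tE(\tilde B,\tilde\rho)-\tfrac12t(1-t)(2-t)\|B_2\|_{L_2}^2.
$$
Hence a local minimizer on the closure is a global minimizer, and the choice $(\tilde B,\tilde\rho)=(B,\rho)$ shows that $B_2=0$. By Lemma \ref{limit} its energy is at least $m_2(\varphi)$. This is impossible if $\varphi\in\mathcal G$.

Finally, $E$ is continuous, so a local minimizer on $\mathcal O(\varphi)$ is also one on the closure. If one exists, then $\varphi\notin\mathcal G$, and $\varphi\in\mathcal U$ by Lemma \ref{crit}. As before, $\varphi$ lies in the boundary of $\mathcal G$. Theorem \ref{T2} is proved.

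\section{Proof of Theorem \ref{T3}}

We again use $z$ as time. Following \cite{PP}, we look for a fixed point in a set which is bounded in a strong norm, and we need continuity only in a weaker one. Here $q\in\T^2$ labels the field lines, and the subscript $h$ denotes the first two components. We write $\|\cdot\|_j$ for the largest $C^{1,\alpha}$ norm of the $q$-derivatives of order $j$. Assume $\|\Phi-\id\|_{C^{1,\alpha}}\le\delta^2$.

The Schauder estimates for the Dirichlet and Neumann problems give the usual div--curl estimate. A field $U\in L_2$ with $U_3=0$ on the plates, and with divergence and curl in $C^\alpha$, satisfies
\begin{equation}\label{dc}
\|U\|_{C^{1,\alpha}}\le C\Big(\|\curl U\|_{C^\alpha}+\|\dv U\|_{C^\alpha}+\Big|\int_\Omega U_h\Big|\Big).
\end{equation}

\medskip
{\bf Existence of the solution.}
Let $H-e_3$ be the gradient of a periodic harmonic function, with $H_3=1$ at $z=0$ and $H_3=\det\nabla\Phi^{-1}$ at $z=l$. Then $H$ is smooth, $\|H-e_3\|_{C^\alpha}\le C\delta^2$, and $|\nabla^jH|\le C\delta^2d^{\alpha-j}$ for $j=1,2$. For a map $Z(q,z)=(Y(q,z),z)$ with bounded gradient it follows that
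\begin{equation}\label{int}
\Big\|\int_0^zg\,(\nabla H\circ Z)\,dz\Big\|_{C^\alpha}\le C\delta^2\|g\|_{C^\alpha}.
\end{equation}
Indeed, $\int_0^l\min(d^{\alpha-1},\epsilon d^{\alpha-2})\,dz\le C\epsilon^\alpha$.

The unknowns are the lines $Y(q,z)$, the travel time $\tau(q,z)$, a solenoidal field $\eta(q)$ on $\T^2$, and a function $\pi(q)$, which has zero mean in (I). Let $\mathcal K$ be the set of these quadruples with $Y(q,0)=q$, $\tau(q,0)=0$ and
$$
\|(Y-q,\tau-z)\|_j\le C_1r_j,\qquad\|(\eta,\pi)\|_j\le r_j\qquad(j\ge0),\qquad r_0=\delta.
$$
It is convex and compact in $C^1$. Given an element of $\mathcal K$, define $V$ by $(\nabla Z)^T(V\circ Z)=(\eta,0)-\pi\nabla\tau$. Put $B=H+\Pi V$, where $\Pi$ is the Helmholtz projection onto solenoidal fields tangent to the plates. Then $U=(\Pi V)\circ Z$ solves
\begin{equation}\label{Usys}
\sum_i\nabla U_i\times\nabla Z_i=\curl(\eta,0)-\nabla\pi\times\nabla\tau,\qquad \mathrm{tr}\big(\nabla U(\nabla Z)^{-1}\big)=0,
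\end{equation}
with $U_3=0$ on the plates and $\int U_h\det\nabla Z=\int V_h$.

For $Z=\id$ and $\tau=z$ the solution is $U^0=(\eta,-\pi)+\nabla\chi$, where $\chi$ is harmonic and $\chi_z=\pi$ on both plates. If $\mathbb P$ is the Helmholtz projection on $\T^2$, then
$$
\mathbb P\int_0^lU_h^0\,dz=l\eta,\qquad-\int_0^lU_3^0\,dz=M\pi.
$$
The operator $M$ kills constants and has the positive symbol $l-2|\xi|^{-1}\tanh(l|\xi|/2)$ at frequencies $\xi\ne0$. Since $M-l$ is compact on $C^{1,\alpha}$, $M$ is invertible on functions of zero mean, and $M+k_0$ is invertible for $k_0=l/(\beta\gamma)$.

With $F(B)=(B_h,1)/B_3$ we define a new quadruple by
\begin{gather*}
(\hat Y,\hat\tau)=(q,0)+\int_0^zF(B\circ Z)\,dz,\qquad T=\hat\tau(\cdot,l),\qquad
\hat\eta=\eta-l^{-1}\mathbb P\big(\Phi^{-1}\circ\hat Y(\cdot,l)-\id\big),\\
\hat\pi=\pi-M^{-1}\Big(T-\int T\Big)\ \mbox{ in (I)},\qquad
\hat\pi=\pi-(M+k_0)^{-1}\big(T-l(1+\pi/\beta)^{-1/\gamma}\big)\ \mbox{ in (G)}.
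\end{gather*}
Write $(\hat Y-q,\hat\tau-z)=\int_0^z(U_h^0,-U_3^0)\,dz+\mathcal R$. We claim that
\begin{equation}\label{tame}
\|(U-U^0,\mathcal R,\hat\eta,\hat\pi)\|_0\le C\delta^2,\qquad\|(U-U^0,\mathcal R,\hat\eta,\hat\pi)\|_j\le C\delta r_j+K_j\quad(j\ge1),
\end{equation}
where $C$ does not depend on $j$, and $K_j$ depends only on $j$, $\Phi$ and $r_0,\dots,r_{j-1}$.

For $U-U^0$ we apply \eqref{dc} to \eqref{Usys} and to its $q$-derivatives, justified by difference quotients. Apart from the linear part, each term is a product of at least two small factors. If all $j$ derivatives fall on one factor, the term is bounded in $C^\alpha$ by $C\delta(r_j+\|U\|_j)$. Otherwise it is bounded by $K_j$.

The $z$-derivative of $\mathcal R$ is estimated directly. Its $q$-gradient is the integral in $z$ of
$$
DF(B\circ Z)(\nabla H\circ Z)\nabla_qZ+\big(DF(B\circ Z)-DF(e_3)\big)\nabla_qU+DF(e_3)\nabla_q(U-U^0).
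$$
We use \eqref{int} for the first term and separate the highest derivatives in the same way.

Finally, the linear parts cancel in $\hat\eta$ and $\hat\pi$. What remains are bounded linear operators applied to $\mathcal R(\cdot,l)$, to $(\Phi^{-1}-\id)\circ\hat Y(\cdot,l)$ and to a function of $\pi$ vanishing to second order. This proves \eqref{tame}.

We now choose $C_1$ larger than the norm of $(\eta,\pi)\mapsto\int_0^z(U_h^0,-U_3^0)\,dz$ by one, then $\delta$ small, and then $r_1,r_2,\dots$ successively large. By \eqref{tame}, $\mathcal K$ is mapped into itself. The map is continuous in $C^1$: convergence of the data gives convergence of $\Pi V$ in $L_2$, and the $C^{1,\alpha}$ bounds improve this to $C^1$. Schauder's theorem yields a fixed point.

At the fixed point, $Z(q,\cdot)$ are the lines of $B$ and $\tau$ is the travel time. All $q$-derivatives of $Y,\tau,U$ lie in $C^{1,\alpha}$. The equations express the $z$-derivatives through them, so the solution is smooth. Conservation of flux gives $(B_3\circ Z)\det\nabla_qY=1$. Hence $\int T=l$, and $\Phi^{-1}\circ Y(\cdot,l)$ preserves area. This map has the form $\id+\nabla g$, so $\Delta g=-\det\nabla^2g$. Since $\|\Delta g\|_{L_2}=\|\nabla^2g\|_{L_2}$ and $|\nabla^2g|\le C\delta$, we get $Y(\cdot,l)=\Phi$.

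The relations $X(q,s)=Z(q,z)$, $s=l\tau/T$ define a deformation with field $B$ and $J=T/l$. In (I) we have $J=1$, and in (G) we have $\beta\rho^\gamma=\beta+\pi$. Regarding $q$ and $\tau$ as functions on $\Omega$, we can write
\begin{equation}\label{clebsch}
B=\nabla\chi+\textstyle\sum_i\eta_i(q)\nabla q_i-\pi(q)\nabla\tau
\end{equation}
with a periodic $\chi$. This gives $\curl B\times B=\nabla(\pi(q))$.

\medskip
{\bf Minimality.}
Let $(\tilde B,\tilde\rho)\in\mathcal A(\Phi)$. Follow the line of $\tilde B$ starting at $(q_0,0)$, with velocity $\tilde B$, for $0\le t\le\tilde T(q_0)$. In these coordinates the volume element is $dq_0\,dt$. Along the line $\dot q=(\tilde B-B)\cdot\nabla q$ and $\dot\tau-1=(\tilde B-B)\cdot\nabla\tau$. At its end $q=q_0$ and $\tau=T(q_0)$. We integrate \eqref{clebsch} along the lines of both fields and use $\int_\Omega\pi(q)=\int\pi T\,dq_0$. The result is
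$$
\int_\Omega B\cdot(\tilde B-B)=\int\big[\pi(\tilde T-T)+\mathcal E\big]\,dq_0,
$$
where
$$
\mathcal E=\int_0^{\tilde T}\big[(\eta(q)-\eta(q_0))\cdot\dot q-(\pi(q)-\pi(q_0))(\dot\tau-1)\big]\,dt.
$$
Put $\ell=\int|\tilde B-B|\,dt$ and $D=\int|\tilde B-B|^2\,dt$. Then $|\mathcal E|\le C\delta\min(\ell,\ell^2)$ and $\ell^2\le\tilde TD$. If $\tilde T\le4l$, then $\ell^2\le4lD$. Otherwise $\ell\ge\int(B_3-\tilde B_3)\,dt\ge\tilde T/2-l\ge\tilde T/4$, and so $\ell\le4D$. In both cases $|\mathcal E|\le C\delta D$.

In (I) we have $\tilde T=T$. In (G) the convexity of $J\mapsto Je(1/J)$ and the equality $\int\tilde T=\int T$ give
$$
\int_\Omega\big(e(\tilde\rho)-e(\rho)\big)\ge-\int(\beta+\pi)(\tilde T-T)\,dq_0=-\int\pi(\tilde T-T)\,dq_0.
$$
Thus in both models $E(\tilde B,\tilde\rho)-E(B,\rho)\ge(\frac12-C\delta)\|\tilde B-B\|_{L_2}^2$. For small $\delta$ this gives \eqref{gap}, and Theorem \ref{T3} is proved.

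\end{document}
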